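\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Failure of analyticity in the Weyl problem]{On the failure of analyticity in the Weyl problem with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J96, 53C42, 35H20, 35B65}

\begin{abstract}
We construct real analytic metrics on the sphere, with Gauss curvature positive except at finitely many nondegenerate zeros, whose isometric embedding in $\R^3$ is smooth but not analytic. The embedding is Gevrey of order $2$ and of no smaller order. Such metrics occur arbitrarily close to every analytic convex surface with zeros of this kind. We also show that the known Gevrey $2$ regularity for $\det D^2u=k$ is sharp for every analytic $k\ge0$ with a nondegenerate zero.
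\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{L38} H.~Lewy solved the Weyl problem in the analytic category: a real analytic metric on $S^2$ with Gauss curvature $K>0$ is induced by a real analytic convex embedding in $\R^3$. The smooth case is due to Nirenberg, \cite{N53}, and Pogorelov, \cite{P73}. The problem reduces to an equation of Monge--Amp\`ere type, modeled on
\begin{equation}\label{MA}
\det D^2u=k(x,y),
\end{equation}
which stops being elliptic where the right hand side vanishes.

For $K\geq0$, Guan and Li, \cite{GL}, and Hong and Zuily, \cite{HZ}, obtained a $C^{1,1}$ embedding. It need not be $C^3$, even for an analytic metric; see \cite{I92}. On the other hand, Guan, \cite{G97}, proved that if $k$ is smooth and comparable to $x^2+y^2$, then a $C^{1,1}$ convex solution of \eqref{MA} with $u_{yy}\ge c>0$ is $C^\infty$. For $k=x^2+y^2$, Daskalopoulos and Savin, \cite{DS}, showed that the only other possible behavior at the origin is unstable.

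This leaves the question whether Lewy's theorem survives in the smooth regime: \emph{if the data are analytic and the solution is $C^\infty$, is the solution analytic?} To describe what is known, let $G^s(U)$, $s\ge1$, be the class of smooth functions which satisfy $|\partial^\alpha f|\le C^{|\alpha|+1}\alpha!^s$ on each compact subset of $U$. Thus $G^1$ is the analytic class. The best result we know is that of Chen, Li and Xu, \cite{CLX}: if $k$ is analytic, Guan's solutions belong to $G^2$. We know of no earlier example of such a solution, or of a smooth Weyl embedding of an analytic metric, which is not analytic.

The linear theory suggests what to expect. M\'etivier, \cite{M81,M82}, proved that $\partial_x^2+(x^2+y^2)\partial_y^2$ is $G^2$-hypoelliptic and no better. His singular solution is a superposition of rescaled eigenfunctions of the harmonic oscillator. Chinni, \cite{C22}, extended the construction to more degenerate operators by means of the Bender--Wang eigenfunctions; for later work in two variables see \cite{BM}. The linearization of \eqref{MA} at a nondegenerate zero of $k$ is an operator of M\'etivier's kind.

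There are two obstacles to a nonlinear version. The coefficients of the equation depend on the singular solution itself. Moreover, a closed convex surface is rigid, so that no singularity can be inserted locally, and the metric has to stay analytic on the whole sphere.

A zero of a nonnegative function is \emph{nondegenerate} if the Hessian is positive definite there. We call a smooth function or map \emph{singular at $p$} if there is no $s<2$ for which it belongs to $G^s$ near $p$. Our results are the following.

\begin{theorem}\label{Th1}
Let $\Sigma\subset\R^3$ be a closed convex real analytic surface with induced metric $g_0$. Assume that the set $\cP$ of zeros of its curvature is not empty and that all these zeros are nondegenerate. Then $g_0$ belongs to a family of metrics $g_\e$, $|\e|<\e_0$, real analytic jointly in $\e$ and in the point of $\Sigma$, such that
\begin{itemize}
\item[(i)] the curvature of $g_\e$ is positive outside $\cP$ and has a nondegenerate zero at each point of $\cP$;
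\item[(ii)] $g_\e$ has a convex isometric embedding $X_\e:\Sigma\to\R^3$ of class $G^2$;
\item[(iii)] for almost every $\e$, $X_\e$ is singular at every point of $\cP$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{Th2}
Let $k\ge0$ be real analytic near $0\in\R^2$, with a nondegenerate zero at $0$. Then, near $0$, equation \eqref{MA} has a convex solution $u\in G^2$, with $u_{yy}>0$, which is singular at $0$.
\end{theorem}

We add some comments on the statements and on the proofs.
\begin{itemize}
\item[(a)] The surface $z^2+y^2+x^4+x^2y^2=1$ satisfies the assumptions of Theorem \ref{Th1}. Indeed the left hand side has positive definite Hessian for $|y|\le1$ and $(x,y)\ne0$, and near the two poles $K=6x^2+y^2+O(|(x,y)|^3)$.

A closed immersed surface with $K\ge0$ and the topology of $S^2$ is convex, \cite{CL}, and isometric closed convex surfaces are congruent, \cite{P73}. Hence the metrics in (iii) have a $C^\infty$ isometric embedding but no analytic isometric immersion in $\R^3$.

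\item[(b)] Theorem \ref{Th2} shows that the exponent $2$ of \cite{CLX} is sharp for every such $k$. By ellipticity $u$ is analytic away from the origin. Restricting it to a small disc, we get a Dirichlet problem for $\det D^2u=x^2+y^2$ with analytic boundary values whose convex solution is smooth and not analytic.

\item[(c)] The idea we take from \cite{M81,C22} is the transform \eqref{K}. It reduces the linear equation to ordinary differential equations in a frequency variable, and the most slowly decaying solution carries the singularity. The resulting linear statement, Proposition \ref{sing}, is in substance M\'etivier's. We include a proof, in which the asymptotic series is replaced by the jump of a Fredholm index across a critical weight, as in \cite{LM}. The use of potential theory in a parameter, in Lemma \ref{two}, is familiar from normal form problems; see \cite{PM}.

\item[(d)] We do not describe the exceptional values of $\e$, and we do not treat zeros of higher order.
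\end{itemize}

Section 2 produces a singular solution of the linearized equation. In Section 3 we show that it is tangent to a holomorphic family of solutions of the nonlinear equation. In Section 4 we prove that almost all members of the family inherit the singularity. The estimates used along the way are collected in the Appendix.

\section{Singular solution of the linearized operator}

Throughout, $r$ is the distance from the degenerate point, or from the set of such points, and $\|\cdot\|$ is the $L^2$ norm.

\begin{definition}\label{def}
A real operator $L=\dv(a\nabla\,\cdot)+V+c$, with analytic coefficients near a point $p$ of a surface, is of \emph{M\'etivier type} at $p$ if the symmetric tensor $a$ is nonnegative, $\det a$ has a nondegenerate zero at $p$, and the vector $V(p)$ lies in the range of $a(p)$.
\end{definition}

This notion does not depend on the density defining the divergence. It is stable under multiplication by positive analytic functions and under taking adjoints. The rank of $a(p)$ is one, since $a(p)=0$ would give $a=O(r^2)$ and $\det a=O(r^4)$. Choose coordinates centered at $p$ with $a^{xx}(p)>0$, and replace $y$ by a first integral of $a^{xx}\partial_x+a^{xy}\partial_y$. Then
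\begin{equation}\label{nf}
L=A\partial_x^2+B\partial_y^2+O(1)\partial_x+O(r)\partial_y+O(1),
\end{equation}
where $A>0$ and $B$ has a nondegenerate zero at the origin.

By the Morse lemma $B=\ell_1^2+\ell_2^2$, where $(\ell_1,\ell_2)$ are local coordinates. So $L=\sum X_j^2+\sum c_jX_j+c_0$ with the fields $\sqrt A\,\partial_x$, $\ell_1\partial_y$, $\ell_2\partial_y$, which together with their first brackets span the tangent space. Therefore $L$ is $C^\infty$-hypoelliptic, \cite{H67}, and $\|X_iX_jv\|\le C(\|Lv\|+\|v\|)$ for smooth $v$ supported near $p$, \cite{RS}. In particular
\begin{equation}\label{max}
\|\partial_x^2v\|+\|r^2\nabla^2v\|+\|v\|_{H^1}\le C(\|Lv\|+\|v\|).
\end{equation}

\begin{proposition}\label{sing}
Let $L$ be of M\'etivier type at $p$. Then near $p$ there is a real $C^\infty$ solution of $Lu=0$ which is analytic away from $p$ and singular at $p$.
\end{proposition}

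We begin with a model in which the variables separate exactly:
\[
L_0=\partial_x^2+x^2\partial_y^2+E^2-\tfrac1{16},\qquad E=y\partial_y+\tfrac12x\partial_x+\tfrac34 .
\]
Let $\mathcal T$ be the set of products of at most two of the operators $\partial_x$, $x\partial_y$, $E$, the identity included. For $\gamma\ge0$ let $\cH_\gamma$ be the space with norm $\|f\|_\gamma=\|e^{\gamma|D_y|^{1/2}}f\|_{L^2(\R^2)}$, and put
\[
\cD_\gamma=\{u:\ Tu\in\cH_\gamma\text{ for all }T\in\mathcal T\}.
\]
Compactly supported $G^s$ functions with $s<2$ belong to every $\cH_\gamma$. Fix a smooth function $\vartheta$ which vanishes on $[-1,1]$ and equals $1$ outside $(-2,2)$, and set
\[
u_\pm(x,y)=\int_0^\infty e^{\pm iy\rho^2-\rho^2x^2/2-2\rho}\,\vartheta(2\rho)\,d\rho .
\]

\begin{lemma}\label{model}
\begin{itemize}
\item[(i)] $L_0:\cD_0\to\cH_0$ is an isomorphism.
\item[(ii)] $L_0:\cD_3\to\cH_3$ is Fredholm of index $-2$. If $u\in\cD_0$ and $L_0u\in\cH_3$, then $u-c_+u_+-c_-u_-\in\cD_3$ for some constants $c_\pm$.
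\item[(iii)] If $T\in\mathcal T$ has at most one factor, then $\||D_y|^{1/2}Tu\|_\gamma\le C\|u\|_{\cD_\gamma}$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the transform
\begin{equation}\label{K}
\mathscr K[U](x,y)=\sum_\pm\int_0^\infty e^{\pm iy\rho^2}\rho^{1/2}\,U_\pm(\rho x,\rho)\,d\rho .
\end{equation}
By Plancherel's theorem, it is a constant multiple of a unitary map from two copies of $L^2(dz\,d\rho/\rho)$ onto $L^2(\R^2)$. The operators $|D_y|^{1/2}$, $\partial_x$, $x\partial_y$, $E$ correspond to $\rho$, $\rho\partial_z$, $\pm i\rho z$, $-\frac12\rho\partial_\rho$.

Let $v_n$ be the normalized Hermite functions, so that $(-\partial_z^2+z^2)v_n=(2n+1)v_n$. Write
\[
U_\pm=\sum_{n\ge0}g_{\pm,n}(\kappa_n\rho)\,v_n(z),\qquad \kappa_n=2\sqrt{2n+1}.
\]
In the variable $t=\kappa_n\rho$, the operator $-4L_0$ acts on each $g_{\pm,n}$ as
\[
\Theta=-(t\partial_t)^2+\tfrac14+t^2,
\]
and the weight $e^{\gamma\rho}$ becomes $e^{\beta_nt}$ with $\beta_n=\gamma/\kappa_n$.

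The operators $z$ and $\partial_z$ map $v_n$ to combinations of $v_{n\pm1}$ with coefficients $O(\kappa_n)$, and $\|zv\|^2+\|v'\|^2=\sum(2n+1)|\langle v,v_n\rangle|^2$. Hence $\|u\|^2_{\cD_\gamma}$ is equivalent to the sum of the squared norms of the $g_{\pm,n}$ in the spaces $D_{\beta_n}$ of Lemma \ref{ode}. This gives (iii), and (i) follows from Lemma \ref{ode}(i).

If $\gamma=3$, then $\beta_n\le\sqrt3/2$ for $n\ge1$, while $\beta_0=3/2$. So Lemma \ref{ode}(i) applies to all modes except the two ground modes, to which we apply Lemma \ref{ode}(ii). Under \eqref{K} the function $\vartheta(t)t^{-1/2}e^{-t}v_0(z)$ corresponds to a multiple of $u_\pm$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{sing}]
\emph{Step 1: comparison with the model.} In \eqref{nf} we make a shear $x\mapsto x+\kappa y$ which diagonalizes the quadratic part of $B$, rescale $x$ and $y$, and multiply $L$ by a positive analytic function. We obtain
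\[
L=(1+\tfrac14x^2)\partial_x^2+\big(x^2+y^2+O(r^3)\big)\partial_y^2+O(r^2)\partial_x\partial_y+O(1)\partial_x+O(r)\partial_y+O(1).
\]
Then $L-L_0$ contains no term in $\partial_x^2$. Since $y\partial_y=E-\frac12x\partial_x-\frac34$, we can also write
\begin{equation}\label{pert}
L-L_0=\sum_{T\in\mathcal T}b_T\,T,\qquad b_T(0)=0\ \text{ if $T$ has two factors},
\end{equation}
with $b_T$ analytic near $0$. Let $\chi\in G^{3/2}$, $0\le\chi\le1$, be supported in $\{r<\delta\}$ and equal to $1$ near $0$. Put $Q=\chi(L-L_0)$ and $\tilde L=L_0+Q$. The operator $\tilde L$ equals $L$ near $0$. It is elliptic on $\R^2\setminus\{0\}$, being a convex combination of $L$ and $L_0$.

\emph{Step 2: the index.} Let $\gamma\in\{0,3\}$ and $\vartheta_N=\vartheta(D_y/N)$. The operators $\vartheta_N$ are bounded on $\cD_\gamma$ uniformly in $N$. Indeed they commute with $\partial_x$ and $x\partial_y$, and their iterated commutators with $E$ are uniformly bounded multipliers. From \eqref{pert}, Lemma \ref{model}(iii) and Lemma \ref{mult} we get
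\[
\|Q\vartheta_Nu\|_\gamma\le(C\delta+C_\chi N^{-1/2})\|u\|_{\cD_\gamma},
\]
with $C$ independent of $\delta$ and $N$.

The operator $Q(1-\vartheta_N):\cD_\gamma\to\cH_\gamma$ is compact. In fact $Q$ contains at most one $x$-derivative, so the image of a bounded set is bounded in $H^1\cap\cH_{\gamma+1}$ and has fixed compact support. It is then precompact in $L^2$, and by interpolation in $\cH_\gamma$.

Take $\delta$ small and then $N$ large. By Lemma \ref{model}, $\tilde L:\cD_\gamma\to\cH_\gamma$ is Fredholm, of index $0$ for $\gamma=0$ and of index $-2$ for $\gamma=3$.

\emph{Step 3: a solution outside $\cD_3$.} Let $\mathcal A\subset\cH_3$ be the dense subspace of functions with compactly supported Fourier transform. Suppose that every $u\in\cD_0$ with $\tilde Lu\in\mathcal A$ belongs to $\cD_3$. Then $\tilde L$ has the same kernel in both spaces, of dimension $d$ say. Choose a complement $F\subset\mathcal A$ of $\tilde L\cD_3$ in $\cH_3$, so that $\dim F=d+2$. Our assumption gives $F\cap\tilde L\cD_0=\{0\}$. This is impossible, because $\tilde L\cD_0$ has codimension $d$ in $\cH_0$.

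Thus there is $u\in\cD_0\setminus\cD_3$ with $\tilde Lu$ analytic. It is smooth by hypoellipticity. By elliptic regularity it is $G^{3/2}$ outside $0$, and analytic in a punctured neighborhood of $0$.

\emph{Step 4: $u$ is singular at $0$.} Otherwise $u\in G^s(\R^2)$ for some $s\in[3/2,2)$. Then $Qu\in\cH_3$, hence $L_0u\in\cH_3$. By Lemma \ref{model}(ii), $u=v+u_*$ with $v\in\cD_3$, $u_*=c_+u_++c_-u_-$ and $(c_+,c_-)\ne0$. Both $\chi u$ and $\chi v$ lie in $\cH_3$, so $\chi u_*\in\cH_3$.

We show that this is false. Let a hat denote the Fourier transform in $y$. Then
\[
\hat u_*(x,\eta)=c_\pm\,m(\eta)\,\vartheta(2|\eta|^{1/2})\,e^{-|\eta|x^2/2}\quad(\pm\eta>0),\qquad m(\eta)=\pi|\eta|^{-1/2}e^{-2|\eta|^{1/2}}.
\]
For $|\eta|\ge1$ we have $|\hat u_*(x,\eta-\zeta)|\le Cm(\eta)(1+|\zeta|)^{1/2}e^{2|\zeta|^{1/2}}$. Also $|\hat\chi(x,\zeta)|\le Ce^{-c|\zeta|^{2/3}}$. Dominated convergence in the convolution gives
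\[
m(\eta)^{-1}\,\widehat{\chi u_*}(z|\eta|^{-1/2},\eta)\longrightarrow c_\pm e^{-z^2/2}\qquad(\eta\to\pm\infty),
\]
uniformly for $|z|\le1$. So $\int|\widehat{\chi u_*}|^2dx\ge c|\eta|^{-3/2}e^{-4|\eta|^{1/2}}$ on a half line, and $\chi u_*\notin\cH_3$.

Finally, $\Re u$ or $\Im u$ is singular at $0$. The line $x=0$ is noncharacteristic, so by the Cauchy--Kovalevskaya theorem we may subtract from it an analytic function and obtain a solution of the homogeneous equation.
\end{proof}

\section{From the singular solution to a family of true solutions}

Let $\sigma$ be the round metric of $S^2$ and $Z_1,Z_2,Z_3$ the infinitesimal rotations. For a word $I=(i_1,\dots,i_m)$ put $Z_I=Z_{i_1}\cdots Z_{i_m}$. For $0<\lambda\le1$ let $\omega_m=\lambda^m/m!^2$ and
\[
\|f\|_{\cY}=\sum_m\omega_m\sum_{|I|=m}\|Z_If\|,\qquad
[f]=\sum_m\omega_m\sum_{|I|=m}\big\|\big(r+\tfrac1{m+1}\big)^2Z_If\big\|.
\]
A function belongs to $G^s(S^2)$ if and only if $\|Z_If\|\le C^{|I|+1}|I|!^s$ for all $I$. Hence the Banach space $\cY$ defined by the first norm satisfies $G^{3/2}\subset\cY\subset G^2$. Clearly $[f]\le C\|f\|_\cY$.

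We call a real second order operator $L$ on $S^2$ \emph{admissible} if it has $G^{3/2}$ coefficients, is elliptic outside a finite set $\cP$, and is of M\'etivier type at each point of $\cP$. Given $L$, we fix $\lambda$ as in Lemma \ref{lin} and set
\[
\cX=\{w\in C^\infty(S^2):Lw\in\cY\},\qquad \|w\|_\cX=\|Lw\|_\cY+\|w\|.
\]
The superscript $(j)$ denotes the closed subspace of functions which are $O(r^j)$. By Lemmas \ref{lin} and \ref{prod}, $\cX$ is a Banach space and $\cY$ is an algebra. Moreover, for $w\in\cX^{(4)}$ the product of two second derivatives of $w$ belongs to $\cY$, although the factors need not. This allows us to use the ordinary implicit function theorem, with complex values of the parameters.

\subsection{The Weyl problem}
Put the origin inside $\Sigma$ and identify $\Sigma$ with $S^2$ by radial projection. Then $g_0=dR_0^2+R_0^2\sigma$, where $R_0$ is the distance from the origin.

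For a metric $g$ and a function $\phi=R^2/2>0$ such that $\nu^2:=2\phi-|\nabla\phi|_g^2>0$, define
\[
b=g-\nabla_g^2\phi,\qquad \mathscr D(\phi,g)=\det\nolimits_gb-K_g\nu^2,\qquad \hat g=R^{-2}(g-dR^2).
\]
The equation $\mathscr D=0$ is the classical Darboux equation, and
\begin{equation}\label{cone}
\mathscr D(\phi,g)=(1-K_{\hat g})\,\nu^4R^{-4}.
\end{equation}
To see this, regard $(S^2,g)$ as a graph in the cone $dR^2+R^2\hat g$. Its normal makes an angle with $\partial_R$ whose cosine is $\nu/R$. So the curvature of the cone on its tangent plane is $(K_{\hat g}-1)\nu^2R^{-4}$. The Hessian of $R^2/2$ in the cone is the metric, so the second fundamental form of the graph is $\mathrm{II}=b/\nu$. Now \eqref{cone} is the Gauss equation.

At $(\phi_0,g_0)$, with $\phi_0=R_0^2/2$, we have $\hat g=\sigma$ and $\mathscr D=0$. The derivative of $\mathscr D$ with respect to $\phi$ is $-L$, where
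\[
Lw=\cof(b_0)\cdot\nabla^2w+2K_{g_0}\big(w-\langle\nabla\phi_0,\nabla w\rangle\big).
\]
By the Codazzi equations the first term equals $\nu_0\dv(\cof(\mathrm{II}_0)\nabla w)$. Hence $L$ is admissible, with analytic coefficients.

The derivative of $\mathscr D$ with respect to $g$ is $h\mapsto-\mu K'(R_0^{-2}h)$. Here $\mu=\nu_0^4R_0^{-4}$, and $K'$ is the linearized curvature at $\sigma$. It satisfies $K'(2\psi\sigma)=-(\Delta+2)\psi$ and $K'(\mathcal L_V\sigma)=0$ for every vector field $V$.

Let $\xi_1,\xi_2,\xi_3$ be the coordinate functions on $S^2$. Choose real analytic functions $e_1,e_2,e_3$ which vanish on $\cP$ and satisfy $\int e_j\xi_l=\delta_{jl}$.

\begin{lemma}\label{metric}
Every real analytic $f$ vanishing on $\cP$ has the form $K'(q)+\alpha\cdot e$, where $\alpha\in\R^3$ and $q$ is an analytic symmetric tensor with $q=O(r^3)$.
\end{lemma}

\begin{proof}
Choose $\alpha$ so that $f-\alpha\cdot e$ is orthogonal to the $\xi_l$. Then $-(\Delta+2)\psi=f-\alpha\cdot e$ has an analytic solution. Put $q_0=2\psi\sigma$.

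At $p\in\cP$ the metric $\sigma+\tau q_0$ has curvature $1+O(\tau^2)$. In geodesic normal coordinates the $2$-jet of a metric at the center is determined by its curvature there. Differentiating these coordinates at $\tau=0$, we obtain a field $V$ near $p$ with $q_0+\mathcal L_V\sigma=O(r^3)$. Only the $3$-jet of $V$ at $p$ matters. So one analytic field $V$ on $S^2$ serves for all points of $\cP$, and we take $q=q_0+\mathcal L_V\sigma$.
\end{proof}

\begin{proposition}\label{famW}
There are a finite dimensional space $H$ of analytic symmetric tensors which are $O(r^3)$, and a holomorphic map $\e\mapsto(w_\e,h_\e)\in\cX^{(4)}\times H$ vanishing at $\e=0$, with the following properties. For small real $\e$ the pair $(w_\e,h_\e)$ is real and $\mathscr D(\phi_0+w_\e,g_0+h_\e)=0$. The function $\partial_\e w_\e|_{\e=0}$ is singular at each point of $\cP$.
\end{proposition}

\begin{proof}
\emph{Step 1: the tangent vector.} Let $p\in\cP$, and let $u$ be given by Proposition \ref{sing} on a disc $U$ around $p$. The sheaf of real analytic functions on $S^2$ has vanishing first cohomology, \cite{Ca}. Applying this to the cover $\{U,S^2\setminus\{p\}\}$, we find an analytic function on $S^2\setminus\{p\}$ which differs from $u$ by a function analytic in $U$.

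Add these functions over $p\in\cP$, and subtract an analytic function with the same $3$-jets on $\cP$ as the sum. We obtain a real $w_*\in C^\infty(S^2)$ which is $O(r^4)$ and singular at each point of $\cP$, and such that $Lw_*$ is analytic. In particular $w_*\in\cX^{(4)}$.

\emph{Step 2: the range of $L$.} By Lemma \ref{lin}, $L\cX$ is defined in $\cY$ by orthogonality to finitely many smooth functions. So it has a finite dimensional complement consisting of analytic functions. The subspace $\cX^{(4)}$ also has such a complement in $\cX$, and $L\cX^{(4)}\subset\cY^{(1)}$. Therefore
\[
\cY^{(1)}=L\cX^{(4)}+F,
\]
where $F$ is spanned by finitely many real analytic functions vanishing on $\cP$. We may assume that $Lw_*\in F$. By Lemma \ref{metric} there is a space $H$ as in the statement, spanned by real tensors, such that each element of $F$ equals $\mu K'(R_0^{-2}h)+\mu\,\alpha\cdot e$ with $h\in H$ and $\alpha\in\mathbb C^3$.

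\emph{Step 3: the implicit function theorem.} Define
\[
\Phi(w,h,\alpha)=\mathscr D(\phi_0+w,g_0+h)-\mu\,\alpha\cdot e .
\]
We claim that $\Phi$ is holomorphic from a neighborhood of $0$ in $\cX^{(4)}\times H\times\mathbb C^3$ into $\cY^{(1)}$. Let $\Gamma_h=O(r^2)$ be the difference of the connections of $g=g_0+h$ and $g_0$. Then $b=b_0+b_1$, where
\begin{equation}\label{b1}
b_1=h-\nabla^2w+\Gamma_h\cdot d(\phi_0+w)=O(r^2),
\end{equation}
and
\[
\det\nolimits_gb=\frac{\det g_0}{\det g}\big(\det b_0+\cof(b_0)\cdot b_1+\det b_1\big).
\]
The quantities $g^{-1}$, $\Gamma_h$, $K_g$ are jointly analytic in $h$ and the point, hence holomorphic in $h$ with values in $\cY$. The second derivatives of $w$ occur in only two places. The first is $\cof(b_0)\cdot\nabla^2w$, which is $Lw$ plus first order terms. The second is $\det b_1$, a quadratic form with analytic coefficients in the functions $b_1(Z_i,Z_j)$. These functions are $O(r^2)$, and their norms $[\,\cdot\,]$ are controlled by Lemma \ref{lin}. So Lemma \ref{prod} shows that $\Phi$ is holomorphic with values in $\cY$. It vanishes on $\cP$ because $w=O(r^4)$ and $h=O(r^3)$. The claim follows.

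By Step 2 the differential
\[
D\Phi(0)(w,h,\alpha)=-Lw-\mu K'(R_0^{-2}h)-\mu\,\alpha\cdot e
\]
is onto. Its kernel is finite dimensional and contains a real vector $(w_*,h_*,\alpha_*)$. The map $\Phi$ commutes with complex conjugation. Hence there is a holomorphic curve $(w_\e,h_\e,\alpha_\e)$ of zeros of $\Phi$ through $0$, with this tangent vector, which is real for real $\e$.

\emph{Step 4: $\alpha_\e=0$.} Let $\e$ be real and small. By \eqref{cone},
\[
1-K_{\hat g}=(1+o(1))\,\alpha_\e\cdot e\qquad(\e\to0),
\]
uniformly on $S^2$. The Kazdan--Warner identity, \cite{KW}, states that $\int V(K_{\hat g})\,dA_{\hat g}=0$ for every conformal vector field $V$ of $\hat g$. Equivalently, $\int(1-K_{\hat g})\dv_{\hat g}V\,dA_{\hat g}=0$.

The conformal fields are the kernel of an elliptic operator, and this kernel has dimension six for every metric on $S^2$. So it varies continuously with the metric. Since $\hat g\to\sigma$ in $C^\infty$, there are conformal fields $V_l\to\nabla\xi_l$, and $\dv_{\hat g}V_l\to-2\xi_l$ uniformly. The identity then gives $|\alpha_\e|\le o(1)|\alpha_\e|$, so that $\alpha_\e=0$.
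\end{proof}

\subsection{The equation with a given right hand side}

\begin{proposition}\label{famM}
Let $k$ be as in Theorem \ref{Th2}. There is a holomorphic family $u_\e=u_0+w_\e$ of $G^2$ solutions of \eqref{MA} on a fixed neighborhood of $0$, real for real $\e$, with the following properties: $u_0$ is analytic, $\partial_y^2u_0(0)=1$, $w_0=0$, and $\partial_\e w_\e|_{\e=0}$ is singular at $0$.
\end{proposition}

\begin{proof}
Let $u_0$ be the analytic solution of $u_{xx}=(k+u_{xy}^2)/u_{yy}$ with $u(0,y)=y^2/2$ and $u_x(0,y)=0$. The operator
\[
L_1=\cof(D^2u_0)\cdot D^2=\dv(\cof(D^2u_0)\nabla\,\cdot)
\]
is of M\'etivier type at $0$. We have to solve $L_1w+\det D^2w=0$ near $0$.

Regard a neighborhood of $0$ as an analytic chart of $S^2$, and let $\chi\in G^{3/2}$, $0\le\chi\le1$, be a cutoff in this chart which equals $1$ near $0$. Put
\[
L=\dv\big((\chi\cof(D^2u_0)+(1-\chi)\sigma^{-1})\nabla\,\cdot\big)-(1-\chi),
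\]
where the divergence refers to a $G^{3/2}$ density equal to $dx\,dy$ near $0$. Then $L$ is admissible and equals $L_1$ near $0$. It is symmetric for that density, and injective by integration by parts. By Lemma \ref{lin}, $L:\cX\to\cY$ is an isomorphism.

For a smooth $v$, let $\pi v$ be the analytic solution of $L_1(\pi v)=0$ whose Cauchy data on $x=0$ are the Taylor polynomials of $v(0,y)$ and $v_x(0,y)$, of degrees $3$ and $2$. If $L_1v=O(r^2)$, the equation shows that $v-\pi v=O(r^4)$. The functions $\pi v$ form a finite dimensional space, so they are defined on a common neighborhood of $0$. Let $\chi_1\in G^{3/2}$ be a cutoff supported there and equal to $1$ near $0$. Then
\[
Sf=L^{-1}f-\chi_1\pi L^{-1}f
\]
is bounded from $\cY^{(2)}$ to $\cX^{(4)}$, and $L_1Sf=f$ on a fixed neighborhood of $0$.

Let $u$ be given by Proposition \ref{sing}, and put $w_*=\chi_1(u-\pi u)$, shrinking the support of $\chi_1$ if necessary. Then $Lw_*$ is $G^{3/2}$ and vanishes near $0$, so $w_*\in\cX^{(4)}$. By Lemmas \ref{lin} and \ref{prod}, $w\mapsto\chi\det D^2w$ is a bounded quadratic map from $\cX^{(4)}$ to $\cY^{(2)}$. The contraction principle solves
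\[
w=\e w_*-S(\chi\det D^2w)
\]
for small complex $\e$. The solution $w_\e=\e w_*+O(\e^2)$ has the required properties.
\end{proof}

\section{Proof of Theorems \ref{Th1} and \ref{Th2}}

We first show that the singularity of the tangent vector passes to the family.

\begin{lemma}\label{two}
Let $\e\mapsto w_\e$ be holomorphic near $|\e|\le\e_0$, with values in the bounded continuous functions on a neighborhood of $p\in\R^2$, and let $w_0=0$. If $\partial_\e w_\e|_{\e=0}$ is singular at $p$, then $w_\e$ is singular at $p$ for almost every $\e\in(-\e_0,\e_0)$.
\end{lemma}

\begin{proof}
Take cutoffs $\chi_n\in G^{3/2}$, equal to $1$ near $p$, with supports shrinking to $p$. Let $F_{n,\zeta}(\e)$ be the Fourier transform of $\chi_nw_\e$ at $\zeta\in\R^2$. It is holomorphic in $\e$ and bounded uniformly in $\zeta$. The real $\e$ for which $w_\e$ is not singular at $p$ lie in the countable union of the closed sets
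\[
\mathcal E_{n,m}=\{\e\in[-\e_0,\e_0]:\ |F_{n,\zeta}(\e)|\le m\,e^{-|\zeta|^{1/s_n}}\text{ for all }\zeta\},\qquad s_n=2-\tfrac1n,
\]
where $n\ge3$ and $m\ge1$.

Suppose that one of these sets has positive measure. Then its harmonic measure $\varpi(\e)$, relative to the upper or the lower half of the disc $|\e|<\e_0$, is positive at every nonreal point $\e$ of the disc. The two constants theorem gives
\[
\log|F_{n,\zeta}(\e)|\le C-\varpi(\e)|\zeta|^{1/s_n}.
\]
The function $\log|F_{n,\zeta}(\e)/\e|$ is subharmonic. Averaging it over $|\e|=\e_0/2$, we obtain $|F'_{n,\zeta}(0)|\le Ce^{-c|\zeta|^{1/s_n}}$ with $c>0$. Thus $\partial_\e w_\e|_{\e=0}$ belongs to $G^{s_n}$ near $p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
With the notation of Proposition \ref{famW}, let $g_\e=g_0+h_\e$ and $\phi=R^2/2=\phi_0+w_\e$, for small real $\e$. The family $g_\e$ is jointly analytic because $H$ is finite dimensional.

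The eigenvalues of $b_0=\nu_0\mathrm{II}_0$ are comparable to $1$ and $r^2$. By \eqref{b1}, $|b-b_0|\le C|\e|r^2$, so the same is true of $b$. Hence $K_{g_\e}=\nu^{-2}\det_{g_\e}b$ is comparable to $r^2$. This is (i).

By \eqref{cone}, $\hat g$ has curvature $1$, so there is an isometry $\Xi:(S^2,\hat g)\to(S^2,\sigma)$. Its components solve $\Delta_{\hat g}\Xi=-2\Xi$, an elliptic equation with $G^2$ coefficients. So $\Xi\in G^2$. The map $X_\e=R\,\Xi$ is a $G^2$ embedding which induces the metric $dR^2+R^2\hat g=g_\e$. Its second fundamental form $b/\nu$ is nonnegative, so its image is convex. This is (ii).

Finally $|X_\e|^2/2=\phi_0+w_\e$ with $\phi_0$ analytic. So $X_\e$ is singular wherever $w_\e$ is, and (iii) follows from Lemma \ref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
By Proposition \ref{famM} and Lemma \ref{two}, there are arbitrarily small real $\e$ for which $u=u_\e$ is singular at $0$. Near $0$ we have $u_{yy}>0$ and $\det D^2u=k\ge0$, so $u$ is convex.
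\end{proof}

\section{Appendix}

\subsection{On the equation in the frequency variable}
The equation $\Theta g=0$, with $\Theta=-(t\partial_t)^2+\frac14+t^2$ and $t>0$, has the solutions
\[
\mathsf I(t)=t^{-1/2}\sinh t,\qquad \mathsf K(t)=t^{-1/2}e^{-t},\qquad t(\mathsf I'\mathsf K-\mathsf I\mathsf K')=1 .
\]
Let $L^2_\beta=L^2(e^{2\beta t}dt/t)$. Let $D_\beta$ be the Hilbert space of all $g$ for which $(1+t^2)g$, $(1+t)t\partial_tg$ and $(t\partial_t)^2g$ lie in $L^2_\beta$.

\begin{lemma}\label{ode}
\begin{itemize}
\item[(i)] For $0\le\beta\le\sqrt3/2$, $\Theta:D_\beta\to L^2_\beta$ is an isomorphism, with bounds independent of $\beta$.
\item[(ii)] The functional $\ell(f)=\int_0^\infty\mathsf If\,dt/t$ is bounded on $L^2_{3/2}$, and the map $f\mapsto\Theta^{-1}f-\ell(f)\vartheta\mathsf K$ is bounded from $L^2_{3/2}$ to $D_{3/2}$. Consequently $\Theta:D_{3/2}\to L^2_{3/2}$ is injective with range $\ker\ell$.
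\end{itemize}
\end{lemma}

\begin{proof}
No nonzero combination of $\mathsf I$ and $\mathsf K$ lies in $L^2_0$, so $\Theta$ is injective. Its Green function with respect to $dt'/t'$ is $G=\mathsf I(t_-)\mathsf K(t_+)$, where $t_-=\min(t,t')$ and $t_+=\max(t,t')$. We have
\[
G\le C(t_-/t_+)^{1/2}(1+t_-)^{-1}e^{-|t-t'|},\qquad |t\partial_tG|\le C(1+t)G.
\]
For $\beta\le\sqrt3/2$ it follows that
\[
e^{\beta(t-t')}\big((1+t^2)G+(1+t)|t\partial_tG|\big)\le C(1+t_-)(t_-/t_+)^{1/2}e^{-|t-t'|/10}.
\]
The right hand side is symmetric, and its integral with respect to $dt'/t'$ is bounded in $t$. Schur's test bounds the first two terms of the norm of $D_\beta$, and the equation bounds the third. This proves (i).

In (ii), $\ell$ is bounded because $\mathsf I\in L^2_{-3/2}$. Put $g=\Theta^{-1}f-\ell(f)\vartheta\mathsf K$. On $t\le2$ the estimate follows from (i) with $\beta=0$. For $t\ge2$,
\[
g(t)=-\int_t^\infty(tt')^{-1/2}\sinh(t'-t)f(t')\,\frac{dt'}{t'} .
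\]
With the weight $e^{3(t-t')/2}$, the kernels of $t^2g$ and $t^2\partial_tg$ are $O(t\,e^{-(t'-t)/2})$ on $t'\ge t\ge2$. We conclude as before. The last assertion holds because $\vartheta\mathsf K\notin L^2_{3/2}$.
\end{proof}

\subsection{Technical lemmas}

\begin{lemma}\label{mult}
Let $b\in G^{3/2}(\R^2)$ have compact support. Then multiplication by $b$ is bounded on each $\cH_\gamma$. If $\hat f(x,\eta)=0$ for $|\eta|<N$, then
\[
\|bf\|_\gamma\le(\sup|b|+C_{b,\gamma}N^{-1/2})\|f\|_\gamma .
\]
\end{lemma}

\begin{proof}
On the Fourier side in $y$, the operator $e^{\gamma|D_y|^{1/2}}b\,e^{-\gamma|D_y|^{1/2}}-b$ has the kernel
\[
(2\pi)^{-1}\hat b(x,\eta-\eta')\big(e^{\gamma(|\eta|^{1/2}-|\eta'|^{1/2})}-1\big).
\]
We have $|\hat b(x,\zeta)|\le Ce^{-c|\zeta|^{2/3}}$. Moreover $\big||\eta|^{1/2}-|\eta'|^{1/2}\big|$ is bounded both by $|\eta-\eta'|^{1/2}$ and by $|\eta-\eta'||\eta'|^{-1/2}$. Both assertions follow from Young's inequality.
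\end{proof}

\begin{lemma}\label{lin}
Let $L$ be admissible. The kernels of $L$ and $L^*$ are finite dimensional spaces of smooth functions. For $f\in C^\infty$, the equation $Lw=f$ has a smooth solution if and only if $f\perp\ker L^*$. If $\lambda$ is small enough, then every smooth $w$ satisfies
\begin{equation}\label{gev}
\|w\|_\cY+\sum_i\|Z_iw\|_\cY+\sum_{i,j}[Z_iZ_jw]\le C_\lambda(\|Lw\|_\cY+\|w\|).
\end{equation}
\end{lemma}

\begin{proof}
Put $\|v\|_*=\|Lv\|+\|v\|$. From \eqref{max} and interior elliptic estimates,
\begin{equation}\label{glob}
\|r^2\nabla^2v\|+\|v\|_{H^1}\le C\|v\|_*,\qquad v\in C^\infty(S^2).
\end{equation}
The same holds for $L^*$, and both operators are hypoelliptic. The first two assertions follow by Rellich's theorem and duality.

In the coordinates of \eqref{nf}, the principal part of $[Z_i,L]$ has the form $O(1)\partial_x^2+O(1)\partial_x\partial_y+O(r)\partial_y^2$. For compactly supported $v$ we have
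\[
\|\partial_x\partial_yv\|^2\le\|\partial_x^2v\|\,\|\partial_y^2v\|,\qquad \|r\partial_y^2v\|^2\le\|r^2\partial_y^2v\|\,\|\partial_y^2v\|.
\]
So \eqref{max} and a partition of unity give the first of the estimates
\begin{equation}\label{comm}
\|[Z_i,L]v\|\le C\|v\|_*^{1/2}\|v\|_{H^2}^{1/2},\qquad
\sum_{|J|=j}\|\ad_J(L)v\|\le C^jj!^2\|v\|_{H^2}\quad(j\ge1).
\end{equation}
Here $\ad_J(L)$ is the iterated commutator of $L$ with the letters of $J$. The second estimate holds because $L$ is a quadratic polynomial in the $Z_i$ with $G^{3/2}$ coefficients, and the $Z_i$ span a Lie algebra.

Set
\[
A_m=\omega_m\sum_{|I|=m}\|Z_Iw\|_*,\qquad B_m=\omega_m\sum_{|I|=m}\|Z_Iw\|_{H^2}.
\]
Until further notice the constants do not depend on $\lambda$. By \eqref{glob},
\[
B_m\le C\big(A_m+\lambda^{-1}(m+1)^2A_{m+1}\big),\qquad \omega_m\sum_{|I|=m}\|Z_Iw\|\le C\lambda A_{m-1}\quad(m\ge1).
\]
We use the identity $LZ_I=Z_IL-\sum\ad_J(L)Z_{I\setminus J}$, where $J$ runs over the nonempty subwords of $I$. By \eqref{comm}, the terms with $|J|=1$ contribute to $A_m$ at most
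\[
C\frac\lambda m(A_{m-1}B_{m-1})^{1/2}\le C\lambda^{1/2}(A_{m-1}+A_m).
\]
If $|J|=j\ge2$, then $\binom mj\ge\frac12(m-j+1)^2$, and the contribution is at most
\[
(C\lambda)^j\binom mj^{-1}B_{m-j}\le C\lambda^{-1}(C\lambda)^j(A_{m-j}+A_{m-j+1}).
\]
No index larger than $m$ occurs. So for small $\lambda$ and every $M$,
\[
\sum_{m\le M}A_m\le\|Lw\|_\cY+\|w\|+C\lambda^{1/2}\sum_{m\le M}A_m .
\]
Fix $\lambda$ with $C\lambda^{1/2}\le1/2$ and let $M\to\infty$.

It remains to bound the left hand side of \eqref{gev} by $C_\lambda\sum A_m$. For the first two terms this follows from \eqref{glob}. For the last one, the $m$-th term of the norm is at most
\[
2\omega_m\sum_{|I|=m+2}\big(\|r^2Z_Iw\|+(m+1)^{-2}\|Z_Iw\|\big)\le C(A_m+\lambda^{-1}A_{m+1}).\qedhere
\]
\end{proof}

\begin{lemma}\label{prod}
We have $\|fg\|_\cY\le C_\lambda\|f\|_\cY\|g\|_\cY$. If $f$ and $g$ are $O(r^2)$, then $\|fg\|_\cY\le C_\lambda[f]\,[g]$.
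\end{lemma}

\begin{proof}
By the Leibniz rule,
\[
\|fg\|_\cY\le\sum_{j,n}\binom{j+n}{j}^{-1}\omega_j\omega_n\sum_{|J|=j,\ |I|=n}\|Z_Jf\,Z_Ig\|.
\]
By symmetry it suffices to estimate the part with $j\le n$. The embedding $H^2\subset L^\infty$ gives
\[
\omega_j\sum_{|J|=j}\sup|Z_Jf|\le C_\lambda(j+1)^6[f].
\]
Since $\binom{j+n}{j}\ge2^j$ and $[f]\le C\|f\|_\cY$, the first assertion follows.

Now let $f=O(r^2)$. Then $|f|\le C_\lambda r^2[f]$ and $|Z_if|\le C_\lambda r[f]$. For $2\le j\le n$ we have $\binom{j+n}{j}\ge2^{j-3}(n+1)^2$. Hence for all $j\le n$ we have the pointwise bound
\[
\binom{j+n}{j}^{-1}\omega_j\sum_{|J|=j}|Z_Jf|\le C_\lambda(j+1)^6\,2^{-j}\big(r+\tfrac1{n+1}\big)^2[f].
\]
Multiplying by $\omega_n|Z_Ig|$, taking $L^2$ norms and summing, we obtain the second assertion.
\end{proof}

\end{document}
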